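\documentclass{article}
\usepackage{amsmath,amssymb,latexsym}
\newtheorem{main}{Main Theorem}
\newtheorem{lemm}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{defin}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{mem}{Example}[section]
\newcommand{\s}{\mathfrak{s}}
\newcommand{\db}{\bar\partial}
\newcommand{\E}{{\bf E}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title{The Family Blowup Formula along Embedded Surfaces\\ of Arbitrary Genus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

This paper extends the family blowup formula of A.-K. Liu [Liu1] from the exceptional sphere of a blowup to arbitrary families of embedded surfaces. Liu's formula says that twisting a $spin^c$ structure by the exceptional divisor changes the family Seiberg-Witten invariants of [LL] by the Euler class of an explicit bundle. We prove a formula of this kind for surfaces of any genus and any self-intersection, and also for families of singular curves. It holds with integer coefficients, in every chamber, and already for the Bauer-Furuta classes.

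The earlier results fall into two groups. The first rests on cutting along a three-manifold of positive scalar curvature. It includes the formulae of Fintushel-Stern [FS] and Fr\o yshov [Fr], Liu's blowup formula and his switching formula for spheres of negative square [Liu2], and the gluing formula of Baraglia-Konno [BK1]. Its most general member for fiberwise connected sums is due to Tomlin [To1], [To2], and refines Bauer's theorem [B]. Kato-Kishimoto-Nakamura-Yasui [KKNY] treat negative definite pieces and immersed spheres for the Bauer-Furuta invariant of a single manifold.

The second group concerns surfaces of positive genus. Ozsv\'ath and Szab\'o [OS1], [OS2] found the relations for the integer invariants of a single four-manifold, and D\"urr-Okonek [DO] proved an algebraic analogue. To our knowledge, in positive genus neither a family version nor a stable cohomotopy version of these relations was known. For the Bauer-Furuta invariant, Iida-Konno-Taniguchi [IKT] proved an adjunction inequality for negative self-intersection whose right hand side is $2g$ instead of $2g-2$. Our formula gives the sharp bound.

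Section \ref{sec:setup} sets up the invariants and the families of divisors. Section \ref{sec:proof} proves the formula for divisors. Section \ref{sec:surf} deduces the formula for embedded surfaces, and its subsections treat the blowup formula and the adjunction inequalities.

\medskip

We recall the invariants briefly. Let ${\cal X}\to B$ be a smooth bundle of closed connected oriented four-manifolds over a closed manifold, and let $\s$ be a fiberwise $spin^c$ structure. Write $\ind(\s)$ for its Dirac index bundle and $H^+$ for the bundle of harmonic self-dual forms. The Bauer-Furuta class $\mu(\s)$ is a stable $S^1$-equivariant map $S^{\ind(\s)}\to S^{H^+}$ over $B$. A chamber is a homotopy class of nowhere zero sections of $H^+$. It determines the family Seiberg-Witten invariant
$$SW_\s:H^*(B;{\bf Z})[x]\longrightarrow H^*(B;{\bf Z}_w),$$
where $x$ is the tautological class and ${\bf Z}_w$ is the orientation system of $H^+$. When $b_1>0$, the Picard torus is counted as part of the base; see section \ref{sub:mono}.

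For a complex bundle $W\to B$ of rank $r$, we write $e(W)$ both for the inclusion $S^0\to S^W$ and for the equivariant Euler class $\sum_i c_i(W)x^{r-i}$. All our formulae compare two $spin^c$ structures $\s,\s'$ and have the form
\begin{equation}\label{rel}
\begin{split}
e(V)\wedge\mu(\s')&=e(W)\wedge\mu(\s),\\
SW_{\s'}\bigl(e(V)\,y\bigr)&=SW_{\s}\bigl(e(W)\,y\bigr)\quad\text{for all $y$, in every chamber.}
\end{split}
\end{equation}
The first line uses a stable isomorphism $\ind(\s')+W\cong\ind(\s)+V$, which the proof supplies.

Let ${\cal S}\subset{\cal X}$ be a sub-bundle of closed connected surfaces $\Sigma$ of genus $g$, continuously oriented, with normal bundle $N$. Let $L$ be the line bundle dual to ${\cal S}$ and put $\s'=\s\otimes L$. Choose complex structures on $T\Sigma$ and $N$ compatible with the orientations. Along ${\cal S}$ the positive spinor bundle of $\s'$ splits as $\E'\oplus(\E'\otimes T\Sigma\otimes N)$, and the line bundle $\E'$ has fiber degree
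$$n=\tfrac12\bigl(\langle c_1(\s'),\Sigma\rangle-\Sigma\cdot\Sigma\bigr)+g-1 .$$
Give $\E'$ any smooth family of fiberwise holomorphic structures, and write ${\bf H}^i$ for the family of spaces $H^i(\Sigma,\E')$.

\begin{main}[Formula for embedded surfaces]\label{main1}
With no assumption on $g$, $\Sigma\cdot\Sigma$ or $\dim B$, the relation (\ref{rel}) holds with the following bundles.

(i) If $n<0$, take $V=0$ and $W={\bf H}^1$. In particular
$$SW_{\s'}(y)=\sum_{i\geq0}SW_\s\bigl(c_i({\bf H}^1)\,x^{g-1-n-i}\,y\bigr).$$

(ii) If $n>2g-2$, take $V={\bf H}^0$ and $W=0$.

(iii) If $0\leq n\leq 2g-2$ and ${\cal S}\to B$ has a section $p$, take $V=\bigoplus_{i=0}^n p^*(\E'\otimes K_\Sigma^i)$. Then $W$ is a bundle of rank $g$ with $[W]=[V]-\ind(\db_{\E'})$ in $K(B)$.
\end{main}

The blowup formula comes from the case $g=0$, $\Sigma\cdot\Sigma=-1$. The section needed in (iii) always exists after pulling back along ${\cal S}\to B$. For the integer invariants of a single manifold, [OS2] has finer relations in the middle range, which we do not try to recover.

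Main Theorem \ref{main1} follows from a statement in which the curves may be singular, non-reduced, or of varying topological type. The terms are defined in section \ref{sub:div}.

\begin{main}[Formula for divisors]\label{main2}
Let $({\cal U},L,\sigma)$ be a family of divisors in ${\cal X}$, let $\s'=\s\otimes L$, and let $V$ be a separating bundle. Then (\ref{rel}) holds for a complex vector bundle $W$ with
$$[W]=[V]+\ind(\s)-\ind(\s')\in K(B).$$
\end{main}

\begin{main}[Adjunction inequality]\label{main3}
Suppose that $\mu(\s)$ is non-zero after forgetting the $S^1$ action. Then every family ${\cal S}\subset{\cal X}$ as above satisfies
$$|\langle c_1(\s),\Sigma\rangle|+\Sigma\cdot\Sigma\leq\max(2g-2,\ \dim B).$$
\end{main}

\section{Monopole Classes and Families of Divisors}\label{sec:setup}

\subsection{The Monopole Classes}\label{sub:mono}

Let ${\mathbb V},{\mathbb W}$ be Hilbert bundles over $B$, each the sum of a real bundle with trivial $S^1$ action and a complex bundle with the scalar action. Call an equivariant bundle map $F=l+F_c:{\mathbb V}\to{\mathbb W}$ {\em admissible} if $l$ is a continuous family of equivariant linear Fredholm operators, $F_c$ is continuous and takes bounded sets to relatively compact sets, and $F^{-1}(0)$ is bounded.

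The construction of Bauer and Furuta [BF] applies to such a map. Choose a disc bundle ${\mathbb D}$ containing the zeros in its interior. Then $\|F\|$ has a positive lower bound on $\partial{\mathbb D}$. For a sufficiently large invariant sub-bundle ${\mathbb W}_0$ of finite rank, with projection $\Pi$, the map $l+\Pi F_c$ sends ${\mathbb D}\cap l^{-1}{\mathbb W}_0$ to ${\mathbb W}_0$ and has no zero on the boundary. Its stable class $[F]$ is independent of the choices.

If $F$ has no $S^1$-fixed zero, neither does a sufficiently large approximation. The Thom class of ${\mathbb W}_0$ then pulls back to a compactly supported class on the free part of the open disc bundle. Multiplying by $y\in H^*(B)[x]$ and integrating over the fibers of the $S^1$ quotient defines $SW_F(y)$. We use two formal properties.

\medskip
\noindent(P1) A homotopy which is admissible over $B\times[0,1]$ preserves $[F]$. If it has no fixed zero, it preserves $SW_F$.

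\noindent(P2) If $l'$ is a family of injective complex linear Fredholm operators with cokernel $W$, then $[F\oplus l']=e(W)\wedge[F]$ and $SW_{F\oplus l'}(y)=SW_F(e(W)y)$.
\medskip

Choose fiberwise metrics, a family of $spin^c$ connections $A_0$, and a large integer $k$. Let $a$ range over the coexact imaginary one-forms of class $L^2_{k+1}$, and put $A=A_0+a$. We write $D_A$ for the Dirac operator divided by $\sqrt2$, on either chirality. With $\rho$ the Clifford multiplication, define $q$ by $\rho(q(\phi))=(\phi\phi^*)_0$. The Weitzenb\"ock formula on $S^+$ is
\begin{equation}\label{weitz}
2D_A^2=\nabla_A^*\nabla_A+\rho(d^+a)+R_0,
\end{equation}
where the endomorphism $R_0$ does not depend on $a$. For a section $\eta$ of $H^+$, viewed as a family of imaginary forms, the monopole map is
$$f_\s(a,\phi)=\bigl(d^+a-q(\phi)-\eta,\ D_A\phi\bigr),$$
from $L^2_{k+1}$ to $L^2_k$. We set $\mu(\s)=[f_\s]$, and $SW_\s=SW_{f_\s}$ when $\eta$ represents a chamber. These do not depend on the metrics or on $A_0$. The wall is at $\eta=0$ for every $\s$, which identifies the chambers of different $spin^c$ structures.

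If $b_1=0$, then $SW_\s(x^j)$ is the push-forward to $B$ of the $j$-th power of the tautological class on the family moduli space [BK2, Theorems 2.24 and 3.6]. So the mixed invariant $FSW_B(\gamma,\s)$ of [LL], [Liu1] is the evaluation of $\sum_jSW_\s(\gamma x^j)$ on $[B]$.

If $b_1>0$, one fixes a section of ${\cal X}\to B$, as in those papers. One then replaces $B$ by the bundle of Picard tori, and $\s$ by its twist with the Poincar\'e bundle normalized along the section. Families of surfaces and divisors pull back to the new base, so our theorems cover this case too.

\subsection{Families of Divisors}\label{sub:div}

\begin{defin}
A family of divisors $({\cal U},L,\sigma)$ consists of the following data.

(a) A sub-bundle ${\cal U}\subset{\cal X}$ of compact codimension zero submanifolds $U_b$, every component of which has non-empty boundary. The $U_b$ carry smoothly varying K\"ahler structures inducing the given orientation.

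(b) A line bundle $L\to{\cal X}$ with smoothly varying holomorphic structures on the $U_b$.

(c) A smooth section $\sigma$ of $L$, holomorphic on each $U_b$, whose zeros lie in the interior of ${\cal U}$.
\end{defin}

The zero scheme $Z_b\subset U_b$ is a compact complex curve. We often drop the subscript $b$.

Using a collar, choose a smooth function $\tau$ on ${\cal X}$ such that ${\cal U}=\{\tau\leq5\}$, the zeros of $\sigma$ lie in $\{\tau<0\}$, and $\tau$ has no fiberwise critical point in $\{0\leq\tau\leq5\}$. Put
$$\Omega=\{\tau\leq1\},\qquad X^+=\{\tau\geq0\}.$$
Fix smooth functions $\chi,\zeta$ with values in $[0,1]$ such that
$$\chi=0\text{ on }\Omega,\quad \chi=1\text{ on }\{\tau\geq2\},\qquad \zeta=1\text{ on }\{\tau\leq3\},\quad\zeta=0\text{ on }\{\tau\geq4\}.$$
Give $L$ a Hermitian metric with $|\sigma|\leq1$ everywhere and $|\sigma|=1$ on $X^+$. Its Chern connection on $U$ extends to a connection $A_L$ for which $\sigma$ is parallel on $X^+$. On the spinor bundles $S'^\pm=S^\pm\otimes L$ of $\s'$ we always use $A\otimes A_L$, and we still write $D_A$. The adjoint of $\sigma:S\to S'$ is denoted $\bar\sigma$.

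Extend the K\"ahler metrics over the fibers of ${\cal X}$. On $U$ there is a line bundle $\E$ such that
$$S^+=\E\oplus(\Lambda^{0,2}\otimes\E),\qquad S^-=\Lambda^{0,1}\otimes\E,\qquad D_A=\db_A+\db_A^* .$$
For $\phi=(\alpha,\beta)$ one has
\begin{equation}\label{q}
i\Lambda q(\phi)=\tfrac12(|\beta|^2-|\alpha|^2),\qquad q(\phi)^{0,2}=\tfrac12\bar\alpha\beta .
\end{equation}
The line bundle of $\s'$ is $\E'=\E\otimes L$. We write $F_A$ for the curvature of the connection induced on $\E$, and call $A$ integrable where $F_A^{0,2}=0$.

\begin{lemm}
The family $A_0$ can be chosen integrable on $U$.
\end{lemm}

\noindent Proof: Let $\kappa\geq0$ be a smooth function vanishing exactly on ${\cal U}$. By unique continuation, $\int\kappa|\omega|^2>0$ for every non-zero $\omega\in H^+$. Hence $\kappa H^+$ is a complement to the image of $d^+$. So we can add a smooth family of one-forms to $A_0$ and move the self-dual curvature of the determinant line into $\kappa H^+$. This curvature then vanishes on $U$. Since $K_U$ is holomorphic, $F_{A_0}^{0,2}=0$ there. $\Box$

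\medskip
We fix such an $A_0$ from now on.

\begin{defin}
A separating bundle is a complex vector bundle $V\to B$ with a continuous family of linear maps $\ev:C^j(U_b;\E')\to V_b$, for some $j$, which vanish on multiples of $\sigma$ and have the following property. For every $b$ and every holomorphic structure on $\E'$ near $Z_b$, the induced map $H^0(Z_b,\E'|_{Z_b})\to V_b$ is injective.
\end{defin}

The induced map is obtained by patching local holomorphic representatives with a partition of unity. The result is well defined modulo multiples of $\sigma$. Since $\ev$ depends only on germs along $Z$, it applies to sections over $\Omega$. We take $k\geq j+3$.

\begin{mem}\label{ex:neg}
If every $Z_b$ is reduced and $\E'$ has negative degree on each irreducible component, then $V=0$ is separating.
\end{mem}

\section{The Proof of the Divisor Formula}\label{sec:proof}

We first explain the idea. The usual proofs stretch the boundary of a neighborhood of the surface. In positive genus this boundary can carry irreducible monopoles [MOY]. In [OS1] they are removed by blowing up points of the surface, which in a family would require sections. The algebraic proofs in [Liu1] and [DO] use instead the sequence
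$$0\to\E\stackrel{\sigma}{\longrightarrow}\E'\to\E'|_Z\to0 .$$

We make this sequence available in the smooth category. Switching off the quadratic term on $\Omega$ forces every solution to be integrable there. The mapping cylinder of $\sigma$ on the Dolbeault complexes then gives a homotopy between the two monopole maps, and no neck is stretched.

The estimates combine Witten's integration by parts on K\"ahler surfaces [W] with weights as in H\"ormander [H]. Comparing monopole maps by a homotopy that rotates two copies of the fields is an idea of Bauer [B].

Throughout, $C$ denotes a constant independent of the solution, of $b$, and of the homotopy parameter. Unmarked norms are $L^2$ norms, and $\Delta=d^*d$.

\subsection{Switching Off the Quadratic Term}

\begin{lemm}\label{interior}
Let $O$ be an open set in a fiber, $O'\subset O$ a compact set, and $\tilde\chi$ a function with values in $[0,1]$. Suppose that $D_A\Phi=0$ and $d^+a=\tilde\chi(q(\Phi)+\eta)$ on $O$. Then $\sup_{O'}|\Phi|\leq C\|\Phi\|_{L^2(O)}$. If $\tilde\chi=1$ on $O$, then $\sup_{O'}|\Phi|\leq C$.
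\end{lemm}

\noindent Proof: By (\ref{weitz}), $w=|\Phi|^2$ satisfies $\Delta w+\tilde\chi w^2\leq Cw$. The first claim is the mean value inequality for $\Delta w\leq Cw$. For the second, take a cutoff $\kappa$ supported in $O$ and equal to $1$ near $O'$. Testing against $\kappa^4$ gives $\int\kappa^4w^2\leq C\int\kappa^2w$. By Cauchy-Schwarz, $\int\kappa^2w\leq C$, and the first claim applies. $\Box$

\begin{lemm}\label{weight}
Consider a unitary connection on a line bundle over $U$ whose curvature satisfies $i\Lambda F\leq M+w$, with $M$ a constant and $w\geq0$ a function. Then every section $\xi$ supported in the interior of $U$ satisfies
$$\|\xi\|^2\leq C\Bigl(\|\db\xi\|^2+\int w|\xi|^2\Bigr),$$
where $C$ depends only on $M$ and ${\cal U}$.
\end{lemm}

\noindent Proof: Every component of $U$ has boundary, so we can solve $\Delta h=-(M+1)$ with $h=0$ on $\partial U$. The function $h$ is bounded uniformly in $b$. Adding $\partial h-\db h$ to the connection conjugates $\db$ by $e^h$ and adds $\Delta h$ to $i\Lambda F$. The identity $2\db^*\db=\nabla^*\nabla-i\Lambda F$ holds for any unitary connection. Apply it to the new connection and the section $e^h\xi$:
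$$2\int e^{2h}|\db\xi|^2\geq\int e^{2h}(-i\Lambda F-\Delta h)|\xi|^2\geq\int e^{2h}(1-w)|\xi|^2.\qquad\Box$$

\begin{prop}\label{switch}
For $0\leq t\leq1$ put $\chi_t=1-t+t\chi$. The maps
$$f^t_\s(a,\phi)=\bigl(d^+a-\chi_t(q(\phi)+\eta),\ D_A\phi\bigr)$$
form an admissible homotopy. It has no fixed zero if $\eta$ is nowhere zero. The same holds for $\s'$.
\end{prop}

\noindent Proof: At a fixed zero, $d^+a=\chi_t\eta$. Pairing with $\eta$ gives $\int\chi_t|\eta|^2=0$, so $\eta_b=0$ by unique continuation.

It remains to bound the zeros, which are smooth by elliptic regularity. Lemma \ref{interior} gives $|\phi|\leq C$ on $\{\tau\geq3\}$. Expanding $\|D_A(\zeta\phi)\|^2$ on $U$, we get
\begin{equation}\label{witten}
\|\db_A(\zeta\alpha)\|^2+\|\db_A^*(\zeta\beta)\|^2+2\re\int\zeta^2\langle F_A^{0,2}\alpha,\beta\rangle=\tfrac12\int|d\zeta|^2|\phi|^2\leq C .
\end{equation}
Since $A_0$ is integrable, $F_A^{0,2}=\chi_t(\frac12\bar\alpha\beta+\eta^{0,2})$. Therefore
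\begin{equation}\label{cross}
2\re\langle F_A^{0,2}\alpha,\beta\rangle\geq\tfrac12\chi_t|\alpha|^2|\beta|^2-C .
\end{equation}
It follows that $\|\db_A(\zeta\alpha)\|$, $\|\db_A^*(\zeta\beta)\|$ and $\int\chi_t\zeta^2|\alpha|^2|\beta|^2$ are all bounded.

By (\ref{q}), Lemma \ref{weight} applies to $\zeta\alpha$ with $w=\chi_t|\beta|^2$. It also applies, with $w=\chi_t|\alpha|^2$, to the section $\zeta\bar\beta$ of $K_U\otimes\E^{-1}$, for which $|\db(\zeta\bar\beta)|=|\db_A^*(\zeta\beta)|$. Hence $\|\zeta\phi\|\leq C$. So $\phi$ is bounded in $L^2$ on the whole fiber, and then uniformly by Lemma \ref{interior}.

Now $d^+a$ is bounded in $L^\infty$, so $a$ is bounded in $L^p_1$ for all $p<\infty$. Applying the elliptic estimates for $D_{A_0}$ and $d^+$ alternately bounds $(a,\phi)$ in every Sobolev norm. The connection $A_0\otimes A_L$ is also integrable on $U$, so the same proof works for $\s'$. $\Box$

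\subsection{The Interpolating Operators}

For $\theta\in[0,\pi/2]$ write $c=\cos\theta$ and $s=\sin\theta$. Let ${\cal V}_\theta$ be the space of quadruples $\Xi=(\Phi,\phi,\phi',\psi)$ with
$$\Phi\in L^2_{k+1}(X^+;S^+),\quad(\phi,\phi')\in L^2_{k+1}(\Omega;S^+\oplus S'^+),\quad\psi\in L^2_k(\Omega;S^-),$$
subject to the conditions
\begin{equation}\label{match}
\Phi=s\phi-c\bar\sigma\phi'\ \text{ on }X^+\cap\Omega,\qquad\Psi:=c\phi+s\bar\sigma\phi'=0\ \text{ on }\partial\Omega .
\end{equation}
Define ${\cal W}_\theta$ in the same way, but with the chiralities exchanged, with one derivative fewer in each entry, and without the boundary condition. These spaces are kernels of continuous families of surjective operators, by the trace and extension theorems. They therefore form Hilbert bundles over $B\times[0,\pi/2]$.

Define $P_{\theta,A}:{\cal V}_\theta\to{\cal W}_\theta$ by
$$P_{\theta,A}\Xi=\bigl(D_A\Phi,\ \ D_A\phi+c\psi,\ \ D_A\phi'+s\sigma\psi,\ \ \Psi-D_A\psi\bigr).$$
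The image satisfies the matching condition because $\sigma$ is parallel and of unit length on $X^+$.

At $\theta=0$, the spinors $\phi'$ and $-\sigma\Phi$ join to a global section of $S'^+$. The operator is the direct sum of the Dirac operator of $\s'$ and
$$I_A(\phi,\psi)=(D_A\phi+\psi,\ \phi-D_A\psi),\qquad\phi|_{\partial\Omega}=0 .$$
At $\theta=\pi/2$, the spinors $\phi$ and $\Phi$ join to a global section of $S^+$. The operator is the direct sum of the Dirac operator of $\s$ and
$$K_A(\phi',\psi)=(D_A\phi'+\sigma\psi,\ \bar\sigma\phi'-D_A\psi),\qquad\phi'|_{\partial\Omega}=0 .$$

\begin{lemm}\label{fred}
Let $A$ be smooth. Then $I_A$ is an isomorphism and $P_{\theta,A}$ is Fredholm. If $P_{\theta,A}\Xi$ is smooth, so is $\Xi$.
\end{lemm}

\noindent Proof: The equation $I_A(\phi,\psi)=(z_1,z_2)$ is equivalent to
$$(D_A^2+1)\phi=D_Az_1+z_2,\qquad\psi=z_1-D_A\phi .$$
The Dirichlet problem for the positive Laplace type operator $D_A^2+1$ is an isomorphism from $L^2_{k+1}$ to $L^2_{k-1}$. So $I_A$ is an isomorphism.

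Let $\|\Xi\|_-$ be the norm with one derivative fewer in each entry. We claim that
$$\|\Xi\|_{{\cal V}_\theta}\leq C\bigl(\|P_{\theta,A}\Xi\|_{{\cal W}_\theta}+\|\Xi\|_-\bigr),$$
with $C$ now depending on $A$. Commutators with cutoff functions are bounded by $\|\Xi\|_-$, so we may assume that $\Xi$ is supported in $\{\tau<1\}$ or in $\{\tau>0\}$.

In the first case we use the interior estimate for $D_A$. The last entry of $P_{\theta,A}\Xi$ controls $\psi$ in $L^2_k$, and then the middle entries control $\phi,\phi'$ in $L^2_{k+1}$. In the second case, the operator is $D_A\oplus I_A$ in the variables $\Phi$ and $(\Psi,\psi)$. This proves the claim. The same local argument gains one derivative at a time, which gives the regularity statement.

Thus $P_{\theta,A}$ is a continuous path of semi-Fredholm operators. The index is constant along such a path, and it is finite at $\theta=0$. $\Box$

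\medskip
Write $\phi=(\alpha,\beta)$, $\phi'=(\alpha',\beta')$ and, on $U\cap X^+$, $\Phi=(\alpha_\Phi,\beta_\Phi)$. Extend $(\phi,\phi',\psi)$ from $\Omega$ to $U$ by $(s\Phi,-c\sigma\Phi,0)$. By (\ref{match}), the extended $\phi$ and $\phi'$ are Lipschitz. Put
$$\hat\alpha=s\sigma\alpha-c\alpha',\qquad\hat\beta=s\beta-c\bar\sigma\beta' .$$
These are sections of $\E'$ and $\Lambda^{0,2}\otimes\E$ over $U$. On $U\cap X^+$ they equal $\sigma\alpha_\Phi$ and $\beta_\Phi$.

The next lemma is the key to the proof. It says that (\ref{witten}) survives as an inequality for all $\theta$.

\begin{lemm}\label{energy}
Let $A$ be smooth and integrable on $\Omega$, and let $P_{\theta,A}\Xi=0$. Then
\begin{equation}\label{key}
\|\db_A(\zeta\hat\alpha)\|^2+\|\db_A^*(\zeta\hat\beta)\|^2+2\re\int_{U\setminus\Omega}\zeta^2\langle F_A^{0,2}\alpha_\Phi,\beta_\Phi\rangle\leq\tfrac12\int|d\zeta|^2|\Phi|^2 .
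\end{equation}
If moreover $\Phi=0$, then on $\Omega$
\begin{equation}\label{split}
\db_A\alpha+c\psi=0,\qquad\db_A\alpha'+s\sigma\psi=0,\qquad\db_A\psi=c\beta+s\bar\sigma\beta'=0 .
\end{equation}
\end{lemm}

\noindent Proof: We drop the subscript $A$ on the operators. Define, on $U$,
$$u=\db(\zeta\alpha)+c\psi,\quad u'=\db(\zeta\alpha')+s\sigma\psi,\quad v=\db^*(\zeta\beta),\quad v'=\db^*(\zeta\beta').$$
The extended fields satisfy $D\phi+c\psi=0$ and $D\phi'+s\sigma\psi=0$ on both sides of $\partial\Omega$. Hence
$$\|u+v\|^2+\|u'+v'\|^2=\tfrac12\int|d\zeta|^2|\Phi|^2 .$$

We compute the cross terms $\langle u,v\rangle+\langle u',v'\rangle$. The identity $\langle\db\xi,\db^*\gamma\rangle=\langle F^{0,2}\xi,\gamma\rangle$ extends by density to compactly supported Lipschitz sections. The bundles $\E$ and $\E'$ have the same $(0,2)$ curvature, and it vanishes on $\Omega$. So the terms without $\psi$ contribute
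$$(s^2+c^2)\int_{U\setminus\Omega}\zeta^2\langle F_A^{0,2}\alpha_\Phi,\beta_\Phi\rangle .$$
Let $\beta_\Psi=c\beta+s\bar\sigma\beta'$ be the $(0,2)$ component of $\Psi$. Since $\sigma$ is holomorphic, $\db^*$ commutes with $\bar\sigma$. The terms with $\psi$ therefore contribute
$$\int_\Omega\langle\psi,\db^*\beta_\Psi\rangle=\int_\Omega\langle\db\psi,\beta_\Psi\rangle=\|\beta_\Psi\|^2 .$$
Here the first equality uses $\beta_\Psi|_{\partial\Omega}=0$, and the second is the $(0,2)$ part of $D\psi=\Psi$. Altogether,
\begin{multline*}
\|u\|^2+\|u'\|^2+\|v\|^2+\|v'\|^2+2\|\beta_\Psi\|^2\\
+2\re\int_{U\setminus\Omega}\zeta^2\langle F_A^{0,2}\alpha_\Phi,\beta_\Phi\rangle=\tfrac12\int|d\zeta|^2|\Phi|^2 .
\end{multline*}
For $\Phi=0$ this gives (\ref{split}). In general,
$$\db(\zeta\hat\alpha)=s\sigma u-cu',\qquad\db^*(\zeta\hat\beta)=sv-c\bar\sigma v',$$
the terms in $\psi$ having cancelled. Since $|\sigma|\leq1$, the Cauchy-Schwarz inequality gives (\ref{key}). $\Box$

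\begin{lemm}\label{vanish}
In Lemma \ref{energy}, suppose that $\Phi$, $\hat\alpha$, $\hat\beta$ and $\ev(\alpha')$ all vanish. Then $\Xi=0$. In particular, $(K_A,\ev)$ is injective whenever $A$ is smooth and integrable on $\Omega$.
\end{lemm}

\noindent Proof: The equations $\hat\beta=0$ and $c\beta+s\bar\sigma\beta'=0$ give $\beta=0$ and $\bar\sigma\beta'=0$. Since $Z$ is nowhere dense, $\beta'=0$.

We claim that $\alpha=c\xi$ and $\alpha'=s\sigma\xi$ for a smooth section $\xi$ of $\E$ over $\Omega$. If $c\neq0$, take $\xi=\alpha/c$ and use $\hat\alpha=0$.

If $c=0$, then $\hat\alpha=0$ gives $\alpha=0$. By (\ref{split}) and the Dolbeault lemma, near each point of $Z$ we can write $\psi=-\db_A\xi_i$. Then $h_i=\alpha'-\sigma\xi_i$ is holomorphic, and $h_i-h_j$ is $\sigma$ times a holomorphic section. So the $h_i$ define an element of $H^0(Z,\E'|_Z)$, whose image in $V$ is $\ev(\alpha')=0$. This element vanishes because $V$ is separating. Hence each $h_i$ is divisible by $\sigma$, and $\xi=\alpha'/\sigma$ is smooth. The claim is proved.

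Now (\ref{split}) gives $\psi=-\db_A\xi$. The degree zero part of $D_A\psi=\Psi$ and the boundary condition become
$$\db_A^*\db_A\xi+(c^2+s^2|\sigma|^2)\xi=0,\qquad\xi|_{\partial\Omega}=0 .$$
Pairing with $\xi$ shows that $\xi=0$. The last assertion is the case $\theta=\pi/2$ with $\phi=0$ and $\Phi=0$. $\Box$

\subsection{The Homotopy of Monopole Maps}

\begin{prop}\label{homotopy}
The maps
$$F_\theta(a,\Xi)=\bigl(d^+a-\chi(q(\Phi)+\eta),\ \ P_{\theta,A_0+a}\Xi,\ \ \ev(\alpha')\bigr),\qquad0\leq\theta\leq\pi/2,$$
form an admissible homotopy. It has no fixed zero if $\eta$ is nowhere zero.
\end{prop}

\noindent Proof: The linear part $(d^+,P_{\theta,A_0},\ev)$ is Fredholm by Lemma \ref{fred}. By Sobolev multiplication, each remaining term has one more derivative than its target requires, so these terms are compact. Fixed zeros are excluded as in Proposition \ref{switch}. We must bound the zeros.

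\medskip
\noindent Step One: the connection is bounded. At a zero, the pair $(a,\Phi)$ solves an elliptic system on $\{\tau>0\}$, and $d^+a=0$ on $\Omega$. So $a$ is smooth, $A$ is integrable on $\Omega$, and $\Xi$ is smooth by Lemma \ref{fred}.

Lemma \ref{interior} gives $|\Phi|\leq C$ on $\{\tau\geq3\}$, so the right hand side of (\ref{key}) is bounded. The inequality (\ref{cross}) holds on $U\setminus\Omega$ for $\Phi$ and $\chi$. Therefore
$$\|\db_A(\zeta\hat\alpha)\|^2+\|\db_A^*(\zeta\hat\beta)\|^2+\int\chi\zeta^2|\alpha_\Phi|^2|\beta_\Phi|^2\leq C .$$
Apply Lemma \ref{weight} to the section $\zeta\hat\alpha$ of $\E'$, with $w=\chi|\beta_\Phi|^2$. Apply it also to the conjugate of $\zeta\hat\beta$, with $w=\chi|\alpha_\Phi|^2$. On the support of $\chi$ in $U$ we have $|\hat\alpha|=|\alpha_\Phi|$ and $|\hat\beta|=|\beta_\Phi|$. We obtain
\begin{equation}\label{bound}
\|\zeta\hat\alpha\|+\|\zeta\hat\beta\|+\|\Phi\|_{L^2(X^+)}\leq C .
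\end{equation}
By Lemma \ref{interior}, $\Phi$ is uniformly bounded on $\{\tau\geq1/2\}$, which is a neighborhood of the support of $\chi$. Now bootstrap as in Proposition \ref{switch}, using interior estimates for $\Phi$ on shrinking neighborhoods of that support. This bounds $a$ in every Sobolev norm.

\medskip
\noindent Step Two: the spinors are bounded. Suppose that there are zeros $(b_i,\theta_i,a_i,\Xi_i)$ with $\|\Xi_i\|_{\cal V}\to\infty$. After passing to a subsequence, $b_i\to b$, $\theta_i\to\theta$, and $a_i\to a$ smoothly. The limit $A=A_0+a$ is integrable on $\Omega$.

In a local trivialization, the operators $P_{\theta_i,A_0+a_i}$ converge in norm to the Fredholm operator $P_{\theta,A}$. So a subsequence of $\Xi_i/\|\Xi_i\|_{\cal V}$ converges to a unit vector $\Xi\in\ker P_{\theta,A}$ with $\ev(\alpha')=0$. By (\ref{bound}), this vector has $\Phi=0$, $\hat\alpha=0$ and $\hat\beta=0$. This contradicts Lemma \ref{vanish}. $\Box$

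\medskip
\noindent Proof of Main Theorem \ref{main2}: We identify the two ends of the homotopy.

At $\theta=0$, the map $F_0$ is the member $t=1$ of the family
$$\bigl(f^1_{\s'}(a,\phi'),\ \ I_{A_0+ta}(\phi,\psi),\ \ t\ev(\alpha')\bigr),\qquad0\leq t\leq1,$$
where $\phi'$ now denotes the global spinor. At a zero, $(a,\phi')$ is smooth and bounded by Proposition \ref{switch}, and $(\phi,\psi)=0$ by Lemma \ref{fred}. So the family is admissible. At $t=0$ it is the sum of $f^1_{\s'}$ and an injective linear operator with cokernel $V$. By (P1), (P2) and Proposition \ref{switch},
$$[F_0]=e(V)\wedge\mu(\s'),\qquad SW_{F_0}(y)=SW_{\s'}(e(V)y).$$

At $\theta=\pi/2$, the map $F_{\pi/2}$ is the member $t=1$ of the family
$$\bigl(f^1_{\s}(a,\phi),\ \ K_{A_0+ta}(\phi',\psi),\ \ \ev(\alpha')\bigr),\qquad0\leq t\leq1 .$$
At a zero, $(a,\phi)$ is smooth and bounded, and $d^+a=0$ on $\Omega$. Thus $A_0+ta$ is integrable on $\Omega$ for every $t$, and $(\phi',\psi)=0$ by Lemma \ref{vanish}. So this family is admissible too. The operator $(K_{A_0},\ev)$ is injective and Fredholm, so its cokernels form a vector bundle $W$. Therefore
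$$[F_{\pi/2}]=e(W)\wedge\mu(\s),\qquad SW_{F_{\pi/2}}(y)=SW_{\s}(e(W)y).$$

Proposition \ref{homotopy} now gives (\ref{rel}). The real linear part is $d^+$ throughout, so no orientation signs arise. The path $(P_{\theta,A_0},\ev)$ identifies $\ind(\s')-V$ with $\ind(\s)-W$, which gives the formula for $[W]$. $\Box$

\section{Families of Embedded Surfaces}\label{sec:surf}

A family of surfaces ${\cal S}\subset{\cal X}$ determines a family of divisors as follows. Choose a metric on each $\Sigma$, with area form $\omega_\Sigma$, and a unitary connection on $N$. Then $N$ is holomorphic on each $\Sigma$. Let $\pi:N\to\Sigma$ be the projection. The form $\pi^*\omega_\Sigma+i\partial\db|\nu|^2$, where $\nu\in N$, is K\"ahler on a small disc bundle $U$, which we identify with a tubular neighborhood.

Take $L=\pi^*N$ on $U$, with its tautological section $\sigma$, and extend $L$ using the trivialization by $\sigma$. Identify $\E$ on $U$ with the pull-back of $\E|_\Sigma$, and let $A_0$ induce a pulled back connection. This connection is integrable. It can be chosen so that $\E'$ is the pull-back of the given holomorphic line bundle on $\Sigma$.

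\medskip
\noindent Proof of Main Theorem \ref{main1}:

\noindent(i) By Example \ref{ex:neg}, $V=0$ is separating. So (\ref{rel}) holds with $W={\rm coker}\,K_{A_0}$. The rank of $W$ is
$$\tfrac18\bigl(c_1(\s)^2-c_1(\s')^2\bigr)=g-1-n,$$
which is the rank of ${\bf H}^1$. It suffices to construct an injective bundle map ${\bf H}^1\to W$.

Let $\kappa$ be a cutoff supported in the interior of $\Omega$ and equal to $1$ near $\Sigma$. For a harmonic form $\gamma\in\Omega^{0,1}(\Sigma,\E')$, put $\tilde\gamma=\kappa\,\pi^*\gamma$. Then $\db\tilde\gamma$ vanishes near $\Sigma$, so $z=-\sigma^{-1}\db\tilde\gamma$ is smooth. Send $\gamma$ to the class of $(\tilde\gamma,z)$ in $W$. If this class vanishes, there is a smooth pair $(\phi',\psi)$ with
$$\db\alpha'+\db^*\beta'+\sigma\psi=\tilde\gamma,\qquad\bar\sigma\beta'-\db\psi=z .$$
Apply $\db$ to the first equation and add $\sigma$ times the second. The result is $\db\db^*\beta'+|\sigma|^2\beta'=0$. Since $\beta'$ vanishes on $\partial\Omega$, it is zero. Restricting the first equation to $\Sigma$ gives $\gamma=\db(\alpha'|_\Sigma)$, so $\gamma=0$.

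\medskip
\noindent(ii) Reverse the orientation of $\Sigma$. This conjugates the complex structures on $T\Sigma$ and $N$, replaces $L$ by $L^{-1}$, and so exchanges the roles of $\s$ and $\s'$. It also exchanges the two summands of the positive spinor bundle. The role of $\E'$ is thus taken by
$$\E\otimes T\Sigma\otimes N=\Lambda^{0,1}_\Sigma\otimes\E',$$
which has degree $2g-2-n<0$ on the reversed surface. Its Cauchy-Riemann operator there is, up to a bundle isomorphism, the adjoint of $\db_{\E'}$. The cokernel is ${\bf H}^0$, and (i) applies.

\medskip
\noindent(iii) Using a fixed connection, define
$$\ev(\alpha')=\bigl((\nabla^{1,0})^i(\alpha'|_\Sigma)(p)\bigr)_{0\leq i\leq n}\in V .$$
Consider a non-zero section of $\E'|_\Sigma$ which is holomorphic for some holomorphic structure. It vanishes at $p$ to an order $i\leq n$. Near $p$ it is the $i$-th power of a local coordinate times a nowhere zero smooth section, so the $i$-th entry of $\ev$ is non-zero. Hence $V$ is separating, and Main Theorem \ref{main2} applies.

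The class $[L]-1$ is the $K$-theoretic push-forward of $L|_{\cal S}$ under ${\cal S}\subset{\cal X}$. The index theorem for families [AS] and the functoriality of push-forward therefore give $\ind(\s')-\ind(\s)=\ind(\db_{\E'})$. This determines $[W]$, and its rank is $(n+1)-(n+1-g)=g$. $\Box$

\begin{rem}
Rationally, the Chern classes in Main Theorem \ref{main1} are computed from
$$ch\bigl(\ind\db_{\E'}\bigr)=\int_{{\cal S}/B}e^{(c_1(\s')-c_1(N))/2}\,\hat A(T\Sigma).$$
Thus the Miller-Morita-Mumford classes of ${\cal S}\to B$ enter the formula. When $B$ is the Picard torus of one four-manifold and $\Sigma\cdot\Sigma<0$, the cohomological part of (i) is the relation of [OS1].
\end{rem}

\begin{mem}
The ranges in (i) and (ii) cannot be enlarged. Let $\Sigma\subset{\bf CP}^2$ be a smooth plane curve and let $\s'$ be the canonical $spin^c$ structure, so that $n=0$. In the K\"ahler chamber $SW_{\s'}(1)=\pm1$, while $SW_\s$ vanishes because $-\Sigma$ is not effective. So no relation with $V=0$ holds. Reversing $\Sigma$ gives an example with $n=2g-2$ in which no relation with $W=0$ holds.
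\end{mem}

\subsection{The Exceptional Sphere}

Let ${\cal X}'$ be the blowup of ${\cal X}$ along a section with complex normal bundle ${\bf N}$, and let $E={\bf P}({\bf N})$ be the exceptional divisor. Let ${\cal L}$ be a $spin^c$ structure on ${\cal X}$, denoted as in [Liu1] by its determinant. Along the section its positive spinor bundle is $\E_0\oplus(\E_0\otimes\det{\bf N})$. The line bundle $\E_0\to B$ is the one written $\sqrt{{\cal L}_0\otimes\det{\bf N}^{-1}}$ in [Liu1]. For odd $m$ put
$$W_m=\begin{cases}\E_0\otimes{\bf S}^{(-m-3)/2}({\bf N}^*\oplus{\bf C})&m\leq-3,\\0&m=\pm1,\\\E_0\otimes\det{\bf N}\otimes{\bf S}^{(m-3)/2}({\bf N}\oplus{\bf C})&m\geq3.\end{cases}$$

\begin{cor}\label{blowup}
On ${\cal X}'$ one has $\mu({\cal L}+mE)=e(W_m)\wedge\mu({\cal L}-E)$, and $SW_{{\cal L}+mE}(y)=SW_{{\cal L}-E}(e(W_m)y)$ in every chamber.
\end{cor}

\noindent Proof: The structure $\s_i={\cal L}+(2i-1)E$ has line bundle $\E_0\otimes{\cal O}(-i)$ on ${\bf P}({\bf N})$. Apply Main Theorem \ref{main1} to the pairs $(\s_{i-1},\s_i)$. For $i\leq0$ use (ii), with ${\bf H}^0=\E_0\otimes{\bf S}^{-i}{\bf N}^*$. For $i\geq1$ use (i). The relative canonical bundle of ${\bf P}({\bf N})$ is ${\cal O}(-2)\otimes\det{\bf N}^{-1}$, so Serre duality gives ${\bf H}^1=\E_0\otimes\det{\bf N}\otimes{\bf S}^{i-2}{\bf N}$, which is zero for $i=1$. The direct sum of the bundles met between $\s_0$ and $\s_{(m+1)/2}$ is $W_m$. $\Box$

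\medskip
The invariants of ${\cal L}-E$ on ${\cal X}'$ equal those of ${\cal L}$ on ${\cal X}$. This is the unobstructed case $m=-1$ of [Liu1], also covered by [To1] and [To2], and we do not reprove it. Together with Corollary \ref{blowup} it gives the blowup formulae for the pure and the mixed invariants.

\begin{rem}
For $m\geq3$, the formula printed in [Liu1] lacks the factor $\det{\bf N}$. That factor comes from the relative form of Serre duality. It is also required by charge conjugation, which replaces $\E_0$ by $(\E_0\otimes\det{\bf N})^{-1}$ and must take $W_{-m}$ to the dual of $W_m$.
\end{rem}

\subsection{Applications to Adjunction Inequalities}

\noindent Proof of Main Theorem \ref{main3}: Orient the surfaces so that $\langle c_1(\s),\Sigma\rangle\leq0$. Write $|\langle c_1(\s),\Sigma\rangle|+\Sigma\cdot\Sigma=2r$. For the pair $(\s\otimes L^{-1},\s)$ we have $n=g-1-r$. If $2r>2g-2$, then Main Theorem \ref{main1}(i) gives
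\begin{equation}\label{factor}
\mu(\s)=e({\bf H}^1)\wedge\mu(\s\otimes L^{-1}),\qquad{\rm rank}_{\bf C}\,{\bf H}^1=r .
\end{equation}
If also $2r>\dim B$, then ${\bf H}^1$ has a nowhere zero section. Moving the zero section to infinity along it is a non-equivariant null-homotopy of $e({\bf H}^1)$. So $\mu(\s)$ vanishes non-equivariantly, contrary to the hypothesis. $\Box$

\medskip
When $B$ is a point and $g\geq1$, the bound is $2g-2$. Under the same non-vanishing hypothesis, [IKT, Theorem 1.1] gives $2g$. The improvement is what is needed to determine minimal genera.

\begin{cor}
Let $X$ be the connected sum of at most three closed symplectic four-manifolds, each with $b_1=0$ and $b^+\equiv3\pmod4$. A connected symplectic surface of genus $g\geq2$ in one of the summands has minimal genus among the connected surfaces in its homology class in $X$, whatever its self-intersection.
\end{cor}

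\noindent Proof: The canonical structure of each summand has Seiberg-Witten invariant $\pm1$ and a moduli space of expected dimension zero [T]. By [B], its non-equivariant Bauer-Furuta class is the Hopf map, and these classes multiply under connected sum. The first three powers of the Hopf map are stably non-zero. So Main Theorem \ref{main3} applies to the connected sum $\s$ of the canonical structures. The adjunction formula for the symplectic surface $\Sigma$ gives $|\langle c_1(\s),\Sigma\rangle|+\Sigma\cdot\Sigma\geq2g-2$. A homologous connected surface of genus $g'$ therefore satisfies $2g-2\leq\max(2g'-2,0)$, and so $g'\geq g$. $\Box$

\begin{rem}
Formula (\ref{factor}) also applies to the equivariant invariant. Suppose that $\mu(\s)\neq0$ and that a surface of genus $g\geq1$ violates the bound $2g-2$. Then $\mu(\s\otimes L^{-1})\neq0$, and the expected dimension has increased by $2r\geq2g$. Hence the bound holds for every Bauer-Furuta basic class of a manifold of BF homogeneous type in the sense of [KKNY], that is, one whose non-zero classes all have the same expected dimension.
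\end{rem}

\begin{thebibliography}{KKNY}
\bibitem[AS]{AS} M. Atiyah, I. Singer, The index of elliptic operators IV, Ann. of Math. 93 (1971), 119--138.
\bibitem[B]{B} S. Bauer, A stable cohomotopy refinement of Seiberg-Witten invariants II, Invent. Math. 155 (2004), 21--40.
\bibitem[BF]{BF} S. Bauer, M. Furuta, A stable cohomotopy refinement of Seiberg-Witten invariants I, Invent. Math. 155 (2004), 1--19.
\bibitem[BK1]{BK1} D. Baraglia, H. Konno, A gluing formula for families Seiberg-Witten invariants, arXiv:1812.11691.
\bibitem[BK2]{BK2} D. Baraglia, H. Konno, On the Bauer-Furuta and Seiberg-Witten invariants of families of 4-manifolds, J. Topol. 15 (2022), 505--586.
\bibitem[DO]{DO} M. D\"urr, Ch. Okonek, Relations for virtual fundamental classes of Hilbert schemes of curves on surfaces, arXiv:math/0408130.
\bibitem[FS]{FS} R. Fintushel, R. Stern, Immersed spheres in 4-manifolds and the immersed Thom conjecture, Turkish J. Math. 19 (1995), 145--157.
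\bibitem[Fr]{Fr} K. Fr\o yshov, A generalized blow-up formula for Seiberg-Witten invariants, arXiv:math/0604242.
\bibitem[H]{H} L. H\"ormander, $L^2$ estimates and existence theorems for the $\db$ operator, Acta Math. 113 (1965), 89--152.
\bibitem[IKT]{IKT} N. Iida, H. Konno, M. Taniguchi, A note on generalized Thurston-Bennequin inequalities, arXiv:2207.00229.
\bibitem[KKNY]{KKNY} T. Kato, D. Kishimoto, N. Nakamura, K. Yasui, Notions of simple type for Bauer-Furuta invariants, arXiv:2512.14183.
\bibitem[LL]{LL} T.-J. Li, A.-K. Liu, Family Seiberg-Witten invariants and wall crossing formulas, arXiv:math/0107211.
\bibitem[Liu1]{Liu1} A.-K. Liu, The family blowup formula of the family Seiberg-Witten invariants, arXiv:math/0305294.
\bibitem[Liu2]{Liu2} A.-K. Liu, Family switching formula and the $-n$ exceptional rational curves, arXiv:math/0308197.
\bibitem[MOY]{MOY} T. Mrowka, P. Ozsv\'ath, B. Yu, Seiberg-Witten monopoles on Seifert fibered spaces, arXiv:math/9612221.
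\bibitem[OS1]{OS1} P. Ozsv\'ath, Z. Szab\'o, The symplectic Thom conjecture, Ann. of Math. 151 (2000), 93--124.
\bibitem[OS2]{OS2} P. Ozsv\'ath, Z. Szab\'o, Higher type adjunction inequalities in Seiberg-Witten theory, J. Differential Geom. 55 (2000), 385--440.
\bibitem[T]{T} C. H. Taubes, The Seiberg-Witten invariants and symplectic forms, Math. Res. Lett. 1 (1994), 809--822.
\bibitem[To1]{To1} J. Tomlin, A general connected sum formula for the families Bauer-Furuta invariant, arXiv:2510.14201.
\bibitem[To2]{To2} J. Tomlin, A general connected sum formula for the families Seiberg-Witten invariant, arXiv:2510.17141.
\bibitem[W]{W} E. Witten, Monopoles and four-manifolds, Math. Res. Lett. 1 (1994), 769--796.
\end{thebibliography}

\end{document}
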